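\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Short Spectral Proof that Collision Properties\\
Agree in Discrete and Continuous Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Astoquillca recently showed that on a connected graph of bounded degree, neither
the infinite nor the finite collision property depends on whether the walks run
in discrete time or in constant-speed continuous time. We give a shorter proof.
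The spectral theorem and one explicit integral show that the continuous-time
heat kernel lies within bounded space-time $L^2$ distance of the discrete-time
kernel averaged over two consecutive steps. A last-exit decomposition shows that
an error of this size cannot affect the collision properties. The proof needs no
binomial estimates, local limit theorem or capacities.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected simple graph with at least two vertices, and start
two independent simple random walks $X$ and $Y$ at one vertex. In discrete time,
a \emph{collision} is a time $n$ with $X_n=Y_n$. In continuous time, each walk
takes its steps at the rings of its own rate-one Poisson clock, and a collision
is a time $t$ with $X_{t-}\neq Y_{t-}$ and $X_t=Y_t$. We count time $0$ as a
collision in both models. The graph has the discrete, or continuous,
\emph{infinite collision property} if in that model there are almost surely
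infinitely many collisions. It has the \emph{finite collision property} if there
are almost surely finitely many.

Recurrence does not decide between these properties: Krishnapur and
Peres~\cite{KP} found recurrent graphs of bounded degree with the finite
collision property. It is therefore not clear that the two models must behave
alike. Chen, Wei and Zhang~\cite{CWZ} showed that they do on quasi-transitive
graphs of subexponential growth. Montgomery~\cite{Mon} treated all
quasi-transitive graphs, and gave a graph of unbounded degree on which the
models disagree. The bounded-degree case was posed by Astoquillca and
Martinez-Arevalo~\cite{AM} and settled by Astoquillca~\cite{Ast}, whose theorem
we reprove here.

\begin{theorem}[{\cite[Theorem~1.1]{Ast}}]\label{thm:main}
For a connected graph $G$ of bounded degree:
\begin{enumerate}
\item the discrete and continuous infinite collision properties are equivalent;
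\item the discrete and continuous finite collision properties are equivalent.
\end{enumerate}
\end{theorem}

\subsection{Organization of the paper and proof strategies}

We keep the general plan of~\cite{Ast}, which is to compare the expected numbers
of collisions at each vertex in the two models and to finish with a zero--one
law. In~\cite{Ast} these Green kernels are shown to agree up to multiplicative
constants. The difficult direction uses a binomial expansion, two estimates
derived from the local limit theorem, and a case analysis around a binomial
mode. The comparison is then turned into a statement about collisions by the
Martin-capacity theorem of Benjamini, Pemantle and Peres~\cite{BPP}.

The simplification comes from allowing an \emph{additive error with bounded row
sums} in the comparison. Such an error is harmless, by a short last-exit
argument (Lemma~\ref{lem:transfer}). Moreover, only its sum over the target
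vertex has to be estimated. This sum is a squared $L^2$ norm, which the spectral
theorem reduces to an integral that can be evaluated exactly
(Lemma~\ref{lem:green}). Beyond basic facts about Markov chains, we use only the
spectral theorem and the Hewitt--Savage law.

Several of the devices have earlier sources. Last-exit decompositions are
classical~\cite{Spi}, and Hutchcroft and Peres~\cite{HP} applied one to
collisions. Averaging over two consecutive times to remove periodicity was
studied, for mixing times, by Peres and Sousi~\cite{PS} and by Hermon and
Peres~\cite{HeP}; the latter paper compares the averaged chain with the
continuous-time chain. The zero--one law is due to Barlow, Peres and
Sousi~\cite[Proposition~2.1]{BPS} for recurrent graphs in discrete time, and
appears in the form we need in~\cite[Proposition~2.1]{Ast}. Our proof of it is
the excursion argument of~\cite{Ast}, applied to both walks at once. This avoids
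Orey's theorem and the manipulation of tail $\sigma$-algebras.

Section~\ref{s:prelim} contains the zero--one law and the last-exit argument,
and derives Theorem~\ref{thm:main} from the Green-kernel comparison.
Section~\ref{s:green} proves the comparison. Section~\ref{s:further} comments on
other time parametrizations.

\section{Preliminaries and Markov chain results}\label{s:prelim}

Let $D<\infty$ be the maximal degree of $G$ and let $P$ be the transition kernel
of simple random walk. Write $p_n=P^n$ and $q_t=e^{-t(I-P)}$ for the discrete-
and continuous-time heat kernels. The operator $P$ is a self-adjoint contraction
on $\ell^2(V,\deg)$. The kernel $K$ of any real bounded self-adjoint operator on
this space satisfies $\deg(x)K(x,y)=\deg(y)K(y,x)$, so
\begin{equation}\label{eq:rev}
\sum_y K(x,y)^2\le D\sum_y K(x,y)K(y,x)=D\,K^2(x,x).
\end{equation}

In either model, list the sites of the successive collisions as
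$Z_0,Z_1,\dots$. By the strong Markov property, this is a Markov chain on $V$
that may be killed. It survives forever exactly when there are infinitely many
collisions. We call it the \emph{collision chain}. Its Green kernel, the
expected number of collisions at $y$ when both walks start at $x$, is
\begin{equation}\label{eq:green}
g_\disc(x,y)=\sum_{n\ge0}p_n(x,y)^2,
\qquad\text{respectively}\qquad
g_\cont(x,y)=2\int_0^\infty q_t(x,y)^2\dd t .
\end{equation}
Indeed, the integral is the expected time that $(X,Y)$ spends at $(y,y)$, and
each collision at $y$ begins a stay there of mean length $1/2$. Green kernels
may be infinite, and we use the convention $\infty\cdot0=0$.

\subsection{The zero--one law}

\begin{proposition}\label{prop:01}
In each model, and for each common starting vertex $\rho$, the probability of
infinitely many collisions is $0$ or $1$.
\end{proposition}

\begin{proof}
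Suppose that $G$ is transient. By \eqref{eq:rev} and \eqref{eq:green}, the
expected total number of collisions is at most $D\sum_n p_{2n}(\rho,\rho)$ in
discrete time, and at most
$2D\int_0^\infty q_{2t}(\rho,\rho)\dd t=D\sum_n p_n(\rho,\rho)$ in continuous
time. Both bounds are finite, so the probability is $0$.

Suppose that $G$ is recurrent. Cut each walk into excursions at its successive
arrivals at $\rho$, keeping the holding times in the continuous model. Let
$\xi_k$ be the pair formed by the $k$th excursion of $X$ and the $k$th excursion
of $Y$. The sequence $(\xi_k)_{k\ge1}$ is i.i.d.\ and determines both walks.
Permuting finitely many of its terms changes the walks only during a bounded
time interval, and such an interval contains finitely many collisions. The event
of infinitely many collisions is thus invariant under finite permutations of an
i.i.d.\ sequence. By the Hewitt--Savage law~\cite[Theorem~3.15]{Kal}, every such
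event has probability $0$ or $1$.
\end{proof}

\subsection{Last-exit decomposition}

We say that a Markov chain \emph{dies} if it is killed after finitely many
steps.

\begin{lemma}\label{lem:transfer}
Let $Z$ and $Z'$ be possibly killed Markov chains on a countable set $V$, with
Green kernels $g$ and $g'$. Suppose that there are a constant $0<C<\infty$ and a
kernel $R\ge0$ on $V$ such that
\[
g\le Cg'+R,\qquad g'\le Cg+R,\qquad \sup_x\sum_y R(x,y)\le C .
\]
Then, from any given starting state $\rho$, the chain $Z$ dies almost surely if
and only if $Z'$ does.
\end{lemma}

\begin{proof}
By symmetry, it is enough to assume that $Z'$ dies $\Pp_\rho$-almost surely and
to prove the same for $Z$. Every state that $Z'$ can reach from $\rho$ then has
return probability less than one. Hence $g'(\rho,y)<\infty$, and so
$g(\rho,y)<\infty$, for all $y$. In particular, $Z$ visits each finite set
finitely often, $\Pp_\rho$-almost surely.

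For a finite set $\Lambda\subseteq V$, put
\[
w(y)=\one_\Lambda(y)\,
\Pp_y(Z\text{ does not visit }\Lambda\text{ after time }0).
\]
Decomposing according to the time and place of the last visit to $\Lambda$ gives
\[
gw(x):=\sum_y g(x,y)w(y)
=\Pp_x(Z\text{ visits }\Lambda\text{ a finite, nonzero number of times})\le1 .
\]
Since $w\le1$, it follows that $g'w\le C\,gw+Rw\le2C$ everywhere. Since $w$
vanishes off $\Lambda$, the strong Markov property at the first visit of $Z'$ to
$\Lambda$ gives $g'w(\rho)\le2C\,\Pp_\rho(Z'\text{ visits }\Lambda)$. Using
$g\le Cg'+R$, we obtain
\[
\Pp_\rho(Z\text{ visits }\Lambda)=gw(\rho)
\le2C^2\,\Pp_\rho(Z'\text{ visits }\Lambda)+\sum_{y\in\Lambda}R(\rho,y).
\]
By monotone convergence, the inequality between the outer terms holds for
infinite $\Lambda$ too. Take $\Lambda=V\setminus F$ with $F$ finite. If $Z$
survives forever, then almost surely it visits $V\setminus F$, so
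\[
\Pp_\rho(Z\text{ survives forever})
\le2C^2\,\Pp_\rho(Z'\text{ visits }V\setminus F)+\sum_{y\notin F}R(\rho,y).
\]
As $F\uparrow V$, the first term tends to $0$ because $Z'$ almost surely has
finite range. The second is the tail of a convergent series, so it also tends
to $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

It remains to check that the two collision chains satisfy the hypothesis of
Lemma~\ref{lem:transfer}. This is the content of the next lemma, which is proved
in Section~\ref{s:green}.

\begin{lemma}\label{lem:green}
There is a kernel $R\ge0$ on $V$ such that
\[
g_\disc\le4g_\cont+R,\qquad g_\cont\le4g_\disc+R,\qquad
\sup_x\sum_yR(x,y)\le2D .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix any common starting vertex. By Lemma~\ref{lem:green}, we may apply
Lemma~\ref{lem:transfer} to the two collision chains, with $C=\max\{4,2D\}$. So
the probability of infinitely many collisions vanishes in one model if and only
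if it vanishes in the other, which is the second assertion. By
Proposition~\ref{prop:01}, each of these probabilities equals $1$ when it does
not vanish. This gives the first assertion.
\end{proof}

\section{Proof of Lemma~\ref{lem:green}}\label{s:green}

For $t\ge0$, let $a_t=\frac12\big(p_{\lfloor t\rfloor}+p_{\lfloor t\rfloor+1}\big)$.
Then $q_t-a_t=\varphi_t(P)$, where
\[
\varphi_t(\lambda)=e^{-t(1-\lambda)}-\frac{1+\lambda}{2}\,\lambda^{\lfloor t\rfloor}.
\]
The only estimate we need is the following one, whose proof is given at the end
of the section.

\begin{lemma}\label{lem:scalar}
For every $\lambda\in[-1,1]$, we have
$\int_0^\infty\varphi_t(\lambda)^2\dd t\le\frac14$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:green}]
Define
\[
R(x,y)=8\int_0^\infty\big(q_t(x,y)-a_t(x,y)\big)^2\dd t .
\]
By the spectral theorem, for each $x$ there is a probability measure $\mu_x$ on
$[-1,1]$ such that $f(P)(x,x)=\int f\dd\mu_x$ for all continuous $f$. Applying
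\eqref{eq:rev} to $K=\varphi_t(P)$, then Tonelli's theorem and
Lemma~\ref{lem:scalar}, we get
\[
\sum_yR(x,y)\le8D\int_{[-1,1]}\int_0^\infty\varphi_t(\lambda)^2\dd t\dd\mu_x(\lambda)
\le2D .
\]

Now fix $x,y$ and omit them from the notation. Since $p_n\ge0$, we have
$\frac14p_n^2\le a_n^2\le\frac12(p_n^2+p_{n+1}^2)$. Summing over $n$ gives
\[
\tfrac14\,g_\disc\le\int_0^\infty a_t^2\dd t\le g_\disc .
\]
Together with \eqref{eq:green} and the inequality $u^2\le2v^2+2(u-v)^2$, this
yields
\[
g_\disc\le4\int_0^\infty a_t^2\dd t\le4g_\cont+R,
\qquad
g_\cont\le4\int_0^\infty a_t^2\dd t+\tfrac12R\le4g_\disc+R. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
We have $\varphi_t(1)=0$ and $\varphi_t(-1)=e^{-2t}$, so the claim holds at the
endpoints. Let $|\lambda|<1$ and put $s=1-\lambda>0$. Expanding the square and
summing two geometric series,
\begin{align*}
\int_0^\infty\varphi_t(\lambda)^2\dd t
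&=\frac1{2s}+\frac{(1+\lambda)^2}{4}\sum_{n\ge0}\lambda^{2n}
 -(1+\lambda)\sum_{n\ge0}\lambda^ne^{-ns}\,\frac{1-e^{-s}}{s}\\
&=\frac1{2s}+\frac{1+\lambda}{4s}
 -\frac{1+\lambda}{s}\cdot\frac{e^s-1}{e^s-1+s}.
\end{align*}
The last fraction is at least $1/2$, because $e^s-1\ge s$. The integral is
therefore at most $\frac1{2s}-\frac{1+\lambda}{4s}=\frac14$.
\end{proof}

\section{Further time parametrizations}\label{s:further}

The graph structure entered the proof only through \eqref{eq:rev}, reversibility,
irreducibility and the absence of loops. The same proof therefore applies to any
irreducible kernel $P$ on a countable set with at least two points that is
reversible for a measure $\pi$ with $D:=\sup\pi/\inf\pi<\infty$. If $P$ has
loops, one builds the continuous-time collision chain by recording the common
position at time $0$ and at every clock ring that leaves the walks together.
This preserves \eqref{eq:green}. It also preserves the event of infinitely many
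collisions, since each period that the walks spend together contains finitely
many rings. For example, the lazy walk $\beta I+(1-\beta)P$, $0<\beta<1$, on a
bounded-degree graph has the same collision properties as simple random walk,
because their continuous-time versions differ by a linear change of time.

The argument has two limits. First, it does not recover the purely
multiplicative Green-kernel comparison of~\cite{Ast}, which holds without
reversibility whenever $\inf_xP^2(x,x)>0$, and which Theorem~\ref{thm:main} turns
out not to need. Second, it relies on both heat kernels being functions of one
self-adjoint operator. This fails in general for the variable-speed walk, so we
do not address the question about that walk left open in~\cite[Section~4]{Ast}.

\end{document}
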